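# The Hochschild (co)homology of Rees semigroup algebras by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gourdeau, Grønbæk and White proved that the bounded Hochschild homology and cohomology of a Rees semigroup algebra reduce to those of the underlying group algebra. We give a short, self-contained proof, for all induced coefficient modules and for the unreduced and unitized algebras. It uses one contraction and an induction on the degree. No Morita invariance theorem, double complex, H-unitality or excision theorem is needed.

## 1. The theorem

Throughout, $\otimes$ is the completed projective tensor product and $\otimes_A$ is its balanced version. All modules are Banach modules. For a Banach algebra $D$ and a $D$-bimodule $X$, the Hochschild complex $C(D,X)$ has terms $C_n(D,X)=X\otimes D^{\otimes n}$ for $n\ge0$, with boundary

$$
\begin{aligned}
d(x\otimes a_1\otimes\dots\otimes a_n)={}&xa_1\otimes a_2\otimes\dots\otimes a_n\\
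&+\sum_{k=1}^{n-1}(-1)^k\,x\otimes a_1\otimes\dots\otimes a_ka_{k+1}\otimes\dots\otimes a_n\\
&+(-1)^n\,a_nx\otimes a_1\otimes\dots\otimes a_{n-1}.
\end{aligned}
$$

Its homology is $H_n(D,X)$, and the cohomology of its dual is $H^n(D,X^*)$. The bimodule $X$ is *induced* if multiplication $D\otimes_DX\otimes_DD\to X$ is an isomorphism. We write $D^\#$ for $D$ with an identity adjoined.

Let $G$ be a group, let $I$ and $\Lambda$ be nonempty sets, and let $(p_{\lambda i})$ be a $\Lambda\times I$ matrix over $G\cup\{0\}$ with a nonzero entry in each row and column. The *Rees semigroup* is $S=(I\times G\times\Lambda)\cup\{z\}$, where $z$ is absorbing and

$$
(i,g,\lambda)(j,h,\nu)=
\begin{cases}
(i,gp_{\lambda j}h,\nu)&\text{if }p_{\lambda j}\ne0,\\
z&\text{otherwise.}
\end{cases}
$$

Its *reduced algebra* is $A=\ell^1(S)/\mathbb Cz=\ell^1(I\times G\times\Lambda)$. Fix a nonzero entry $p=p_{\lambda_0i_0}$ and put

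$$
u_i=(i,p^{-1},\lambda_0),\qquad e=u_{i_0},\qquad B=eAe.
$$

Then $e$ is idempotent, and $g\mapsto(i_0,gp^{-1},\lambda_0)$ identifies $\ell^1(G)$ with $B$. For an $A$-bimodule $X$ and a $B$-bimodule $Y$, put

$$
\Phi X=eA\otimes_AX\otimes_AAe,\qquad \Gamma Y=Ae\otimes_BY\otimes_BeA.
$$

**Theorem 1** (Gourdeau–Grønbæk–White [5, Theorem 3.1 and Corollary 3.2]).

**(a)** *The bimodule $A$ is induced. The functors $\Phi$ and $\Gamma$ are mutually inverse equivalences between the induced $A$-bimodules and the induced $\ell^1(G)$-bimodules.*

**(b)** *For induced $A$-bimodules $X$ and all $n\ge0$, there are natural isomorphisms*

$$
H_n(A,X)\cong H_n(\ell^1(G),\Phi X),\qquad H^n(A,X^*)\cong H^n(\ell^1(G),(\Phi X)^*).
$$

**(c)** *Let $D$ be $A$, $A^\#$, $\ell^1(S)$ or $\ell^1(S)^\#$. For $n\ge1$,*

$$
H_n(D,D)\cong H_n(\ell^1(G),\ell^1(G)),\qquad H^n(D,D^*)\cong H^n(\ell^1(G),\ell^1(G)^*).
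$$

*For $n=0$ the same holds with an extra summand $\mathbb C^k$ on the right, where $k=0,1,1,2$ respectively.*

The arXiv version of [5] announces its simplicial result for $n\ge1$, but prints Corollary 3.2 for $n\ge0$ without the extra summand. That summand is necessary: if $S=\{e,z\}$, then $\ell^1(S)\cong\mathbb C^2$ while $\ell^1(G)=\mathbb C$.

### Previous work

Bowling and Duncan [2] studied the first cohomology of Rees semigroup algebras. Choi [4] treated rectangular bands, and Sadr [10] applied Morita theory to Brandt semigroups. The only proof of the full theorem that I know is the one in [5]. It has four stages:

1. Solve lifting problems to show that $A$ and $eA$ are projective on each side, and deduce that $A$ is H-unital in Wodzicki's sense [11].
2. Establish a Morita equivalence between $A$ and $B$.
3. Apply Grønbæk's Morita invariance theorem [6, 7], which rests on the Waldhausen double complex.
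4. Reach the other three algebras through H-unitality and the Lykova–White excision theorem [8].

### What is new

The contribution here is the proof. Proposition 3 shows, by a short induction, that the inclusion $C(B,eXe)\subset C(D,X)$ is itself an isomorphism on homology. For Rees semigroups its hypotheses come down to the identity

$$
u_i\,(i_0,g,\lambda)=(i,g,\lambda). \tag{1}
$$

This proposition replaces stages 1 and 3. It places no condition on the right action on $X$, and for that reason it also replaces stage 4. Part (a) follows from (1) in a few lines and is not used for (b) or (c).

The techniques are classical: the contraction of the bar complex, and dimension shifting [3]. Comparing an algebra $D$ with a corner $eDe$ by resolving modules by copies of $De$ is familiar from Auslander, Platzeck and Todorov [1]. See [9] for related homological methods for finite regular monoids. No theorem from [1] or [9] is used.

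## 2. Reduction to a corner

We use the long exact homology sequence, the open mapping and Hahn–Banach theorems, and the formal properties of $\otimes$. These properties are associativity, compatibility with finite direct sums, and $\ell^1(I)\otimes V=\ell^1(I,V)$.

**Duality.** Let $C'$ be a closed subcomplex of a complex $C$ of Banach spaces. The inclusion is a *quasi-isomorphism* if it induces isomorphisms on homology, or equivalently if $R=C/C'$ is exact. In that case restriction $C^*\to C'^*$ induces isomorphisms on cohomology.

Indeed, suppose $\varphi\in R_n^*$ and $\varphi d=0$. By exactness, $dr\mapsto\varphi(r)$ is a well-defined functional on the closed subspace $dR_n$. It is bounded by the open mapping theorem, so it extends to a functional $\psi$ with $\varphi=\psi d$. Thus $R^*$ is exact. The claim follows from the exact sequence $0\to R^*\to C^*\to C'^*\to0$. We therefore need only treat homology.

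**The relative complex.** Let $D$ be any Banach algebra, $f\in D$ an idempotent, and $X$ a $D$-bimodule. The bounded projection

$$
x\otimes a_1\otimes\dots\otimes a_n\longmapsto fxf\otimes fa_1f\otimes\dots\otimes fa_nf \tag{2}
$$

shows that the subcomplex $C(fDf,fXf)$ of $C(D,X)$ is complemented in each degree. Put

$$
R_f(X)=C(D,X)\big/C(fDf,fXf).
$$

For a left module $L$ and a right module $Y$, we make $L\otimes Y$ a bimodule by $a(q\otimes y)b=aq\otimes yb$.

**Lemma 2.** *Let $Y$ be a right $D$-module and let $F=Df\otimes Y$. Then $H_n(D,F)=0$ for $n\ge1$, and $R_f(F)$ is exact.*

*Proof.* Write the chain $(q\otimes y)\otimes a_1\otimes\dots\otimes a_n$ as $c=[y|a_1|\cdots|a_n|q]$. Then $dc$ is the alternating sum of the $n+1$ terms obtained by multiplying two adjacent entries. Define

$$
sc=(-1)^{n+1}[y|a_1|\cdots|a_n|q|f].
$$

Since $qf=q$, the last term of $dsc$ is $c$. For $n\ge1$ the other terms cancel $sdc$. So $ds+sd=\mathrm{id}$ in positive degrees, which proves the first assertion.

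The map $s$ preserves $C(fDf,fFf)$. In degree zero, $c-dsc=[yq|f]$ lies in $fFf$. Hence $ds+sd=\mathrm{id}$ on $R_f(F)$ in every degree. ∎

Now let $e\in D$ be an idempotent and let $(u_i)_{i\in I}$ be a bounded family in $De$. Call a left $D$-module $X$ *expandable* if each $x\in X$ has a unique expansion

$$
x=\sum_{i\in I}u_iy_i,\qquad y_i\in eX,\quad\sum_i\|y_i\|<\infty.
$$

By the open mapping theorem, this says that

$$
\mu_X:\ell^1(I)\otimes eX\to X,\qquad\delta_i\otimes y\mapsto u_iy,
$$

is an isomorphism of Banach spaces. A bimodule is called expandable if it is so as a left module.

**Proposition 3.** *Suppose that $De$ is expandable. For every expandable $D$-bimodule $X$, the inclusion $C(eDe,eXe)\subset C(D,X)$ is a quasi-isomorphism.*

*Proof.* Let $F=De\otimes X$, and let $K$ be the kernel of the bimodule map $m:F\to X$ given by $m(q\otimes x)=qx$.

The module $F$ is expandable, because $\mu_F=\mu_{De}\otimes\mathrm{id}_X$. So is $K$. Indeed, an element of $K$ has a unique expansion $\sum u_iy_i$ in $F$. Applying $m$ gives $\sum u_i\,m(y_i)=0$, and uniqueness in $X$ forces $y_i\in K\cap eF=eK$ for every $i$.

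The map $\sum u_iy_i\mapsto\sum u_i\otimes y_i$ from $X$ to $F$ is a bounded linear right inverse of $m$. Hence

$$
0\to C(D,K)\to C(D,F)\to C(D,X)\to0
$$

is exact. Its maps commute with the projections (2), so

$$
0\to R_e(K)\to R_e(F)\to R_e(X)\to0
$$

is exact too. By Lemma 2 the middle complex has no homology. Therefore

$$
H_n(R_e(X))\cong H_{n-1}(R_e(K))\qquad(n\ge0).
$$

Homology in degree $-1$ is zero, and $K$ is again expandable. Induction on $n$, for all expandable bimodules at once, gives $H_n(R_e(X))=0$. ∎

## 3. Proof of Theorem 1

Return to the notation $A,B,e,u_i$ of Section 1. For any left $A$-module $Z$ and right $A$-module $Z'$, multiplication gives natural isomorphisms

$$
eA\otimes_AZ\cong eZ,\qquad Z'\otimes_AAe\cong Z'e. \tag{3}
$$

The inverses are $y\mapsto e\otimes y$ and $y\mapsto y\otimes e$. In particular, $\Phi X\cong eXe$ naturally in $X$.

**Lemma 4.** *The left modules $A$ and $Ae$ are expandable, as is every induced $A$-bimodule.*

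*Proof.* We have $eA=\ell^1(\{i_0\}\times G\times\Lambda)$. By (1), the map $\mu_A:\ell^1(I)\otimes eA\to A$ is a bijection between the standard $\ell^1$-bases. So it is an isometric isomorphism of right $A$-modules.

For a left module $Z$, applying $-\otimes_AZ$ gives an isomorphism

$$
\ell^1(I)\otimes(eA\otimes_AZ)\to A\otimes_AZ.
$$

Here $eA\otimes_AZ=e(A\otimes_AZ)$, because $a\mapsto ea$ is a right-module projection. The displayed isomorphism is therefore $\mu_{A\otimes_AZ}$, and $A\otimes_AZ$ is expandable.

The module $Ae$ has this form by (3), with $Z=Ae$. So does an induced bimodule $X$, with $Z=X\otimes_AA$. ∎

### Proof of (b)

By Lemma 4 and Proposition 3, the inclusion $C(B,eXe)\subset C(A,X)$ is a quasi-isomorphism. It is natural in $X$, and $eXe\cong\Phi X$. Duality gives the statement for cohomology. ∎

### Proof of (c)

The element $z$ is a central idempotent of $\ell^1(S)$. We may therefore identify $A$ with the ideal $\{a-az:a\in\ell^1(S)\}$, which is complementary to $\mathbb Cz$.

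In each of the four cases we now have $D=A\oplus E$ as Banach spaces. Here $A$ is a closed ideal, and $E$ has a basis $W$ of orthogonal central idempotents:

| $D$ | $A$ | $A^\#$ | $\ell^1(S)$ | $\ell^1(S)^\#$ |
|---|---|---|---|---|
| $W$ | empty | $\{1\}$ | $\{z\}$ | $\{z,\,1-z\}$ |

For each $w\in W$, the ideal $Aw$ is either $0$ or $A$. Since $A$ is an ideal containing $e$, we have $De=Ae$ and $eDe=B$. By Lemma 4, Proposition 3 applies to $D$. In particular,

$$
C(B,B)\subset C(D,A)\quad\text{is a quasi-isomorphism.} \tag{4}
$$

The bimodule $D/A$ is the direct sum of the one-dimensional bimodules $\mathbb C_w=Dw/Aw$, on which $A$ acts as zero. For each $w\in W$ there is an exact sequence of bimodules, split as a sequence of Banach spaces:

$$
0\to Aw\otimes\mathbb C_w\to Dw\otimes\mathbb C_w\to\mathbb C_w\to0.
$$

As a left module the first term is $0$ or $A$, so it is expandable. Its corner $e(Aw\otimes\mathbb C_w)e$ is zero, because $\mathbb C_we=0$. By Proposition 3, all its Hochschild homology vanishes. By Lemma 2, the middle term has no Hochschild homology in positive degrees. The long exact sequence gives $H_n(D,\mathbb C_w)=0$ for $n\ge1$.

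Thus $H_n(D,D/A)=0$ for $n\ge1$. Also $H_0(D,D/A)=D/A\cong E$, since $D/A$ is commutative. Regarding $E$ as a complex concentrated in degree zero, we conclude that

$$
C(D,D)\big/\bigl(C(D,A)\oplus E\bigr)\cong C(D,D/A)/E
$$

is exact. Together with (4), this shows that the inclusion

$$
C(B,B)\oplus E\subset C(D,D)
$$

is a quasi-isomorphism. This proves (c) for homology in every degree, with $k=\dim E$. Duality gives it for cohomology. ∎

### Proof of (a)

Write $P=eA$ and $Q=Ae$. By (3), multiplication gives bimodule isomorphisms

$$
P\otimes_AQ\cong B,\qquad A\otimes_AQ\cong Q,\qquad P\otimes_AA\cong P. \tag{5}
$$

By Lemma 4, $\mu_Q:\ell^1(I)\otimes B\to Q$ is an isomorphism of right $B$-modules. It identifies $Q\otimes_BP$ with $\ell^1(I)\otimes P$, and under this identification multiplication $Q\otimes_BP\to A$ becomes $\mu_A$. Hence multiplication is also an isomorphism

$$
Q\otimes_BP\cong A. \tag{6}
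$$

The last two isomorphisms in (5) show that every $\Gamma Y$ is induced. In particular, $A\cong\Gamma B$ is induced. Every $\Phi X\cong eXe$ is induced over $B$, because the identity $e$ of $B$ acts as the identity on both sides.

Finally, for induced $X$ and $Y$, (5) and (6) give natural isomorphisms

$$
\Gamma\Phi X\cong A\otimes_AX\otimes_AA\cong X,\qquad
\Phi\Gamma Y\cong B\otimes_BY\otimes_BB\cong Y.
$$

This completes the proof of Theorem 1. ∎

## 4. Remarks

**Weaker hypotheses.** The proof used only one nonzero entry of $(p_{\lambda i})$, so the condition on every row and column can be dropped. Part (b) needs only that $X\cong A\otimes_AZ$ as a left module, for some $Z$. Statement (4) holds for every Banach algebra $D$ containing $A$ as a closed ideal.

**Other coefficients over $\ell^1(S)$.** The paper [5] also considers bimodules $X$ over $D=\ell^1(S)$ with $zX=Xz$. For these, $zx=zxz=xz$, so $X\cong\widetilde X\oplus zX$ with $\widetilde X=X/zX$. Since $zX\cong Dz\otimes zX$, the contraction in Lemma 2 and its adjoint show that $zX$ contributes nothing in positive degrees. If $\widetilde X$ is induced over $A$, Proposition 3 therefore gives, for $n\ge1$,

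$$
H_n(\ell^1(S),X)\cong H_n(\ell^1(G),e\widetilde Xe),\qquad
H^n(\ell^1(S),X^*)\cong H^n(\ell^1(G),(e\widetilde Xe)^*).
$$
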